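\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title[Tate--Shafarevich groups without isogenies]{Elements of given order in Tate--Shafarevich groups of quadratic twists of elliptic curves without isogenies}
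\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhargava, Klagsbrun, Lemke Oliver and Shnidman conjectured that, for every $n$, a positive proportion of the quadratic twists of an abelian variety have an element of order $n$ in their Tate--Shafarevich groups. The known cases with $n$ odd rely on rational isogenies. We give a method that needs none. For every $n$, we prove the conjecture for an elliptic curve over a totally real field that has no isogenies and has surjective mod $n$ representation. For $n=3$, we prove it for infinitely many curves without isogenies over each real quadratic field. Over $\Q$, for $p=3$ and $5$, we prove it in the sense of upper density for $100\%$ of the curves that are $p$-congruent to any given elliptic curve.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a non-zero abelian variety over a number field $F$, and let $A_s$ be its quadratic twist by $s\in F^*/F^{*2}$. Descent on $A_s$ gives the exact sequence
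\[
0\to A_s(F)/nA_s(F)\to \Sel_n(A_s)\to \Sha(A_s)[n]\to 0,
\]
and one would like to know how the last term behaves as $s$ varies. As in \cite{BKLOS1}, we order twists by their height, the product of the norms of the primes at which $s$ has odd valuation. Bhargava, Klagsbrun, Lemke Oliver and Shnidman made the following prediction.

\begin{conjecture}[{\cite[Conjecture 1.1]{BKLOS2}}]\label{conj}
For each $n\ge2$, a positive proportion of the groups $\Sha(A_s)$ contain an element of order $n$.
\end{conjecture}

Their main theorem \cite[Theorem 1.2]{BKLOS2} proves the case $n=3$ for at least one of any two elliptic curves over $\Q$ joined by a cyclic $9$-isogeny. They also treat larger primes $p$, using a $p$-isogeny to make the Selmer group large and a $3$-isogeny to keep the rank small. Smith \cite{Smith2,Smith3} has since controlled the ranks of almost all twists, and has settled the case $n=2^k$ for most elliptic curves. Shnidman and Weiss \cite{SW} used his work to dispense with the auxiliary $3$-isogeny. The $p$-isogeny has remained essential: Shiga \cite{Shiga} records that, for odd $p$, no positive density result is known for any elliptic curve over $\Q$ without a $p$-isogeny. For certain such curves and $p=3$, Shiga obtains a density zero family of twists, assuming Bunyakovsky's conjecture.

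In this paper we remove the isogenies altogether. For an elliptic curve $E/F$, put
\[
\G_n(E)=\{s\in F^*/F^{*2} : E_s(F)\text{ has rank $0$ and }\Sha(E_s)\text{ contains }(\Z/n\Z)^2\}.
\]
An \emph{$N$-congruence} between $E$ and $E'$ is an isomorphism of Galois modules $E[N]\simeq E'[N]$ respecting the Weil pairings. For $p\in\{3,5\}$, the curves $p$-congruent to a given $E/\Q$ form a family $E^t$, parametrized by all but finitely many $t\in\PP^1(\Q)$ \cite{RS}. Our first theorem makes no hypothesis on $E$.

\begin{theorem}\label{thm:Q}
Let $p\in\{3,5\}$ and let $E/\Q$ be an elliptic curve. For $100\%$ of $t\in\PP^1(\Q)$, ordered by height, the set $\G_p(E^t)$ has positive upper density.
\end{theorem}

If the mod $p$ representation of $E$ is surjective, then so is that of every $E^t$. Theorem \ref{thm:quant} below is a quantitative version. It gives a proportion arbitrarily close to $1/(p+1)$ inside an explicit set of twists of root number $+1$, whose density does not decay with the height of $t$. For comparison with these values of $25\%$ and $16.6\%$, Delaunay's heuristic \cite{Del} for curves of rank $0$ gives about $36.1\%$ and $20.7\%$.

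When the base field has automorphisms, we obtain lower densities, and hence cases of Conjecture \ref{conj} in its full strength. We say that $E/F$ \emph{has no isogenies} if it has no $F$-rational isogeny of prime degree.

\begin{theorem}\label{thm:aut}
Let $p\in\{3,5\}$ and let $F$ be a totally real field with at least $(p+1)/2$ automorphisms. There are infinitely many elliptic curves $E/F$, with distinct $j$-invariants and no isogenies, for which $\G_p(E)$ has positive lower density.
\end{theorem}

For $p=3$ this covers every real quadratic field. If the field may depend on $n$, we can reach every order.

\begin{theorem}\label{thm:alln}
For every $n\ge2$, there are a totally real field $F$ and an elliptic curve $E/F$ with no isogenies such that $\Gal(F(E[n])/F)\simeq\GL_2(\Z/n\Z)$ and $\G_n(E)$ has positive lower density.
\end{theorem}

The method also produces equations. Part (i) of the next result has the same shape as \cite[Theorem 1.2]{BKLOS2}, with a congruence in place of the $9$-isogeny.

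\begin{theorem}\label{thm:ex}
Let $E^t$ be the curve $y^2=x^3+2(108t^4-36t^2-1)x+16t(108t^4+1)$.
\begin{enumerate}
\item[(i)] Neither $E^1$ nor $E^4$ has a $3$-isogeny over $\Q$, and $\G_3(E^1)\cup\G_3(E^4)$ has positive lower density.
\item[(ii)] For $t=4+3\sqrt{10}$, the curve $E^t/\Q(\sqrt{10})$ has no $3$-isogeny, and $\G_3(E^t)$ has positive lower density.
\end{enumerate}
\end{theorem}

Over $\Q$, these results fall short of Conjecture \ref{conj} for $n=3,5$ in two ways. We cannot decide whether a given $t$ is exceptional in Theorem \ref{thm:Q}, and for an individual curve we obtain only an upper density.

Here is the idea of the proofs. If $E_s$ has root number $-1$, then parity supplies a class $x\in\Sel_n(E_s)$ of order $n$. At a prime $\lambda$ that splits completely in $F(E[n])$, the value $x(\Frob_\lambda)$ lies on some line $L\subset E[n]$. Suppose that a congruent curve $E'$ is a Tate curve at $\lambda$, with $\mu_n$ corresponding to $L$. After imposing finitely many local conditions on $s$, the class $x$ lies in $\Sel_n(E'_s)$. But $E'_s$ has root number $+1$, so it almost always has rank $0$, and $x$ survives in $\Sha(E'_s)$. We know nothing about how $L$ varies with $s$, but there are only finitely many lines, so one of them occurs often. Over $\Q$, we show that almost every $E^t$ meets a frequent line at some prime. Over larger fields, we arrange that the conjugates of a single curve account for all lines.

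Moving classes along a congruence is the principle of visibility, due to Cremona and Mazur \cite{CM} and used for twists in \cite{Shiga}. The comparison of Selmer groups at one Tate prime is familiar from level raising \cite{GP}. Counting the possible local conditions at a prime with trivial Frobenius is a key step in the work of Klagsbrun, Mazur and Rubin \cite{KMR}. Our use of Smith's theorem follows \cite{SW}.

\section{Congruences and Selmer groups}\label{sec:selmer}

Throughout, $F$ is totally real. The number of $s\in F^*/F^{*2}$ of height at most $X$ is asymptotic to a positive constant times $X$. Prescribing the class of $s$ at finitely many places gives a set of positive density. We write $w(E)$ for the root number, $\rk_p(E)$ for the $p^\infty$-Selmer corank, and $W_v(E)\subset H^1(F_v,E[n])$ for the image of the local Kummer map. We use three known results.

\begin{theorem}[Dokchitser--Dokchitser, Nekov\'a\v r, Green--Maistret; see {\cite[Theorem 1.5]{GM}}]\label{parity}
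For every elliptic curve $E/F$ and every prime $p$, we have $(-1)^{\rk_p(E)}=w(E)$.
\end{theorem}

\begin{theorem}[Smith {\cite[Theorem 1.1]{Smith3}, \cite[Theorem 2.14 and \S3.1]{Smith2}}]\label{smith}
If $F=\Q$, or if $\Gal(F(E[2])/F)\simeq S_3$, then $\rk_2(E_s)\le1$ for a set of $s$ of density one.
\end{theorem}

A \emph{self-dual Selmer structure} on $E[p]$ is a collection of subspaces $W_v\subset H^1(F_v,E[p])$, almost all equal to the unramified subspace, each of which is its own annihilator under local duality. Kummer images are an example.

\begin{theorem}[Mazur--Rubin {\cite[Theorem 1.4]{MR}}]\label{MR}
For odd $p$, the dimensions of the Selmer groups of two self-dual Selmer structures $(W_v)$ and $(W'_v)$ differ by $\sum_v\dim W_v/(W_v\cap W'_v)$ modulo $2$.
\end{theorem}

By Cassels \cite{Cassels}, the quotient of $\Sha(E)[p^\infty]$ by its divisible part has the form $M\times M$. In particular,
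\begin{equation}\label{eq:par}
\dim\Sel_p(E)\equiv\rk_p(E)+\dim E(F)[p]\pmod 2.
\end{equation}
Call $E/F$ \emph{admissible} (for $n$) if $\Gal(F(E[2])/F)\simeq S_3$, or if $F=\Q$ and $n$ is odd.

\begin{lemma}\label{lem:sha}
Let $E$ be admissible. Outside a set of density zero, every $s$ such that $w(E_s)=1$ and $\Sel_n(E_s)$ has an element of order $n$ lies in $\G_n(E)$.
\end{lemma}
\begin{proof}
By Theorems \ref{parity} and \ref{smith}, we may assume that $\rk_2(E_s)=0$, so that $E_s$ has rank $0$. Excluding finitely many $s$, we have $E_s(F)[n]=0$, and so $\Sel_n(E_s)\simeq\Sha(E_s)[n]$. Let $p^a$ exactly divide $n$. The corank of $\Sha(E_s)[p^\infty]$ is even by Theorem \ref{parity}, so this group is a product of two isomorphic groups. It has an element of order $p^a$, and therefore contains $(\Z/p^a\Z)^2$.
\end{proof}

From now on, $n$ has an odd prime factor. We put $N=n$ if $n$ is odd and $N=2n$ if $n$ is even. A \emph{line} in $E[n]$ is a cyclic subgroup of order $n$; every element of $E[n]$ lies on a line. We fix a decomposition group $G_v$ at each place. If $E$ has split multiplicative reduction at $v$, its \emph{Tate line} is the image of $\mu_n$ under the Tate uniformization.

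\begin{lemma}\label{lem:local}
Let $v\nmid 2n$ be a finite prime.
\begin{enumerate}
\item[(i)] If $E$ has good reduction at $v$, then $W_v(E)$ is the unramified subgroup.
\item[(ii)] If $E$ has split multiplicative reduction with Tate line $L$, then $W_v(E)$ is the image of $H^1(F_v,L)$.
\item[(iii)] If $E[N]$ is unramified at $v$ and $v(s)$ is odd, then $W_v(E_s)$ is determined by the Galois module $E_s[N]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is standard. For (ii), the uniformization $F_v^*\to E(F_v)$ is onto and is compatible with Kummer maps, and $F_v^*\to H^1(F_v,\mu_n)$ is onto.

For (iii), the group $E_s(F_v)/nE_s(F_v)$ is generated by the torsion points of order dividing a power of $n$. Some element of inertia acts on $E_s[N]$ by $-1$. If $n$ is odd, there are thus no such points other than $0$, and $W_v(E_s)=0$. If $n$ is even, then $4\mid N$ and these points form $E_s(F_v)[2]$. Hence $W_v(E_s)$ is the image of the connecting map for $0\to E_s[n]\to E_s[2n]\to E_s[2]\to0$.
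\end{proof}

Let $S$ be a finite set of places containing the real places, the primes dividing $6n$, and the bad primes of $E$. For $v\notin S$, the local root number of $E_s$ is the Hilbert symbol $(-1,s)_v$. By the product formula,
\begin{equation}\label{eq:root}
w(E_s)=\prod_{v\in S}w_v(E_s)\,(-1,s)_v .
\end{equation}
At a real place, $w_v(E_s)=-1$ for all $s$. Thus $w(E_s)$ is the product of the signs of $s$ and a function of its classes at the finite primes of $S$.

We can now prove the key proposition. The groups $E_s[n]$ and $E[n]$ are identified up to sign, so they have the same lines.

\begin{proposition}\label{prop:key}
Let $\lambda\notin S$ split completely in $F(E[N])$. Let $E^{(1)},\dots,E^{(r)}$ be admissible curves, $N$-congruent to $E$, with split multiplicative reduction at $\lambda$ and Tate lines $L_1,\dots,L_r\subset E[n]$. Let $\mathcal C$ be a non-empty subset of $\prod_{v\in S,\,v\nmid\infty}F_v^*/F_v^{*2}$, and suppose that
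\begin{equation}\label{eq:agree}
W_v(E^{(i)}_s)=W_v(E_s)\quad\text{for all $i$, all $v\in S$, and all $s$ with image in $\mathcal C$.}
\end{equation}
Assume one of the following.
\begin{enumerate}
\item[(a)] Every line in $E[n]$ is one of the $L_i$.
\item[(b)] $E_{\bar F}$ has an endomorphism $\iota$ with $\iota^2=d\in\{-1,-3\}$, where $\gcd(d,n)=1$ and $d\,\mathcal C=\mathcal C$, and every line is one of the $L_i$ or $\iota L_i$.
\end{enumerate}
Then $\bigcup_i\G_n(E^{(i)})$ has positive lower density.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the set of $s$ with image in $\mathcal C$ such that $w(E_s)=-1$, $s$ is a square at $\lambda$, and $v(s)$ is odd at each $v\notin S\cup\{\lambda\}$ where some $E^{(i)}$ has bad reduction. By \eqref{eq:root}, $\Sigma$ has positive density.

Let $s\in\Sigma$. By \eqref{eq:agree} and Lemma \ref{lem:local}(i),(iii), we have $W_v(E^{(i)}_s)=W_v(E_s)$ for all $v\ne\lambda$. At $\lambda$, the cohomology group is $\Hom(G_\lambda,E[n])$. Inside it, $W_\lambda(E_s)$ consists of the unramified homomorphisms, and $W_\lambda(E^{(i)}_s)=\Hom(G_\lambda,L_i)$. Therefore
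\begin{equation}\label{eq:move}
x\in\Sel_n(E_s)\ \text{ and }\ x(\Frob_\lambda)\in L_i\quad\Longrightarrow\quad x\in\Sel_n(E^{(i)}_s).
\end{equation}

Let $p$ be an odd prime factor of $n$. The Kummer image in $H^1(F_v,E_s[p])$ is the preimage of the one in $H^1(F_v,E_s[n])$. So the $p$-Selmer structures of $E_s$ and $E^{(i)}_s$ agree away from $\lambda$. At $\lambda$ they are two planes with one-dimensional intersection. Theorems \ref{parity} and \ref{MR} and \eqref{eq:par} now give $w(E^{(i)}_s)=+1$.

By Theorem \ref{parity}, $\rk_q(E_s)\ge1$ for every prime $q$, so there is a class $x\in\Sel_n(E_s)$ of order $n$. In case (a), $x(\Frob_\lambda)$ lies on some $L_i$. By \eqref{eq:move} and Lemma \ref{lem:sha}, almost every $s\in\Sigma$ lies in $\bigcup_i\G_n(E^{(i)})$.

In case (b), Galois acts on $\iota$ through the character of $F(\sqrt d)$. Hence $\iota$ gives an $F$-isogeny $E_s\to E_{ds}$ of degree prime to $n$. Since $G_\lambda$ acts trivially on $E[n]$, it fixes $\iota$, so $d$ is a square at $\lambda$. Thus $ds\in\Sigma$, and $\iota x\in\Sel_n(E_{ds})$ has order $n$. One of $x(\Frob_\lambda)$ and $\iota x(\Frob_\lambda)$ lies on some $L_i$. So for almost every $s\in\Sigma$, one of $s$ and $ds$ lies in $\bigcup_i\G_n(E^{(i)})$. This suffices, as multiplication by $d$ changes heights by a bounded factor.
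\end{proof}

\section{Local conditions in families of congruent curves}\label{sec:local}

Let $E$ be an elliptic curve over $\Q$. Let $Y=Y_E(N)$ be the fine moduli space of elliptic curves equipped with an $N$-congruence to $E$. It is a twist of the modular curve $Y(N)$, so it is a smooth, geometrically connected curve over $\Q$. We write $E^t$ for the curve attached to a point $t$, and $o\in Y(\Q)$ for the point given by $E$ itself. Let $S_0$ be a finite set of places of $\Q$ containing $\infty$, the primes dividing $6n$, and the bad primes of $E$.

\begin{lemma}\label{lem:const}
Let $k$ be a completion of a number field and let $s\in k^*/k^{*2}$. The Kummer image of $E^t_s$ in $H^1(k,E_s[n])$ is a locally constant function of $t\in Y(k)$.
\end{lemma}
\begin{proof}
Let $\mathcal E\to Y_k$ be the twist by $s$ of the universal curve. Multiplication by $n$ makes $\mathcal E$ an $E_s[n]$-torsor over itself, and the Kummer class of $P\in\mathcal E(k)$ is the class of the fibre over $P$. The torsor is finite \'etale, so this class is locally constant in $P$. The map $\mathcal E(k)\to Y(k)$ is open and closed, since $\mathcal E\to Y_k$ is smooth and proper. Hence the set of $t$ whose Kummer image contains a given class is open and closed. There are only finitely many classes.
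\end{proof}

In particular, $o$ has an open neighbourhood $U(k)\subset Y(k)$ on which $E^t_s$ and $E_s$ have the same Kummer image for every $s\in k^*/k^{*2}$. Call a prime $\ell\notin S_0$ \emph{special} if it splits completely in $\Q(E[N])$.

\begin{lemma}\label{lem:tate}
Let $\ell$ be special and let $L\subset E[n]$ be a line. The set $T_L$ of $t\in Y(\Q_\ell)$ for which $E^t$ has split multiplicative reduction with Tate line $L$ is open and non-empty.
\end{lemma}
\begin{proof}
Split multiplicative reduction is an open condition, and the Kummer image $\Hom(G_\ell,L)$ determines $L$. So $T_L$ is open by Lemma \ref{lem:const}. Since $\mu_N\subset\Q_\ell$, the Tate curve with parameter $\ell^N$ has all its $N$-torsion rational, and so is $N$-congruent to $E$ over $\Q_\ell$. We may alter the congruence by any element of $\SL(E[N])$, and this group is transitive on lines.
\end{proof}

Now let $n=N=p\in\{3,5\}$. The compactification of $Y$ is then $\PP^1$, and the universal curve has fibres of type $\mathrm I_p$ over the $(p^2-1)/2$ cusps; see \cite{RS}. It therefore has a model $y^2=x^3+A(t)x+B(t)$, where $A$ and $B$ are integral binary forms, with discriminant a constant times $D^p$. Here $D$ is a squarefree integral form of degree $4$ or $12$, coprime to $A$. We enlarge $S_0$ to contain the primes up to $23$, and so that this description remains valid modulo every $\ell\notin S_0$. For such $\ell$, the curve $E^t$ has multiplicative reduction if $t$ reduces to a root of $D$, and good reduction otherwise.

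\begin{lemma}\label{lem:residue}
Let $\ell\notin S_0$ and $t\in Y(\Q_\ell)$.
\begin{enumerate}
\item[(i)] The space $W_\ell(E^t_s)$ depends only on $s$ and on the reduction of $t$ in $\PP^1(\F_\ell)$. It is the unramified subspace unless $E^t_s$ has split multiplicative reduction.
\item[(ii)] If $\ell$ is special, then $D$ splits into linear factors modulo $\ell$. If $t$ reduces to a root $c$, then $E^t$ has split multiplicative reduction, with a Tate line $L_c$ depending only on $c$. Each of the $p+1$ lines arises from the same number of roots.
\end{enumerate}
\end{lemma}
\begin{proof}
If $s$ has odd valuation, then $H^1(\Q_\ell,E_s[p])=0$. If $E^t_s$ has good or non-split multiplicative reduction, then its Tamagawa number is prime to $p$, so $W_\ell$ is the unramified subspace \cite[\S3]{SS}. Which case occurs depends only on $s$ and on $t$ modulo $\ell$.

In the split case, the Tate line consists of the $p$-torsion points with non-singular reduction. Let $O$ be the ring of integers of $\Q_\ell^{\rm nr}$. In either affine chart of $\PP^1$, the non-zero $p$-torsion sections of the family have coordinates in $\Q_\ell^{\rm nr}(t)$, because $E[p]$ is unramified. These coordinates are integral over $O[t]$, because the $p$-division polynomial has leading coefficient $p$. So they lie in $O[t]$, and the Tate line depends only on $t$ modulo $\ell$. Lemma \ref{lem:local}(ii) completes the proof of (i).

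Let $\ell$ be special. Over $\Q_\ell\supset\mu_p$ we have $Y\simeq Y(p)$, so all cusps are rational. Multiplicative reduction must be split, since otherwise Frobenius would act by $-1$ on a quotient of $E[p]$. Finally, $\SL(E[p])$ acts on the compactification of $Y_{\Q_\ell}$. By considering points near the cusps, we see that $c\mapsto L_c$ is equivariant. As the group is transitive on lines, the fibres of this map have equal size.
\end{proof}

\section{Curves over $\Q$ with a given mod $3$ or mod $5$ representation}\label{sec:Q}

In this section we prove Theorem \ref{thm:Q}, keeping the notation of Lemma \ref{lem:residue}. Twists are represented by squarefree integers. Let $\Sigma(t,z)$ be the set of $s$ such that $w(E^t_s)=1$ and $E^t_s$ has no prime $\ell>z$ of split multiplicative reduction.

\begin{theorem}\label{thm:quant}
For every $\epsilon>0$, there are $\delta>0$ and $H_0$ such that the following hold for all $H\ge H_0$.
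\begin{enumerate}
\item[(i)] For every $t\in Y(\Q)$ of height at most $H$, the set $\Sigma(t,H^\delta)$ has density at least $2^{-1-13/\delta}$.
\item[(ii)] Let $X$ be sufficiently large in terms of $H$ and $\epsilon$. For all but a proportion $\epsilon$ of these $t$, a proportion at least $\frac1{p+1}-\epsilon$ of the $s\in\Sigma(t,H^\delta)$ with $|s|\le X$ lie in $\G_p(E^t)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Fix $\epsilon<1/(p+1)$ and $H\ge H_0$. There are only finitely many $t$ of height at most $H$, so the exceptional set in (ii) is constant along some sequence $X\to\infty$. For every $t$ outside this set, $\G_p(E^t)$ has positive upper density. Now let $H\to\infty$, and then $\epsilon\to0$.
\end{proof}

\subsection{The small primes}
M\"obius inversion and counting points in sublattices of $\Z^2$ show that the number of $t\in\PP^1(\Q)$ of height at most $H$ in a given class of $\PP^1(\Z/M\Z)$ is
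\begin{equation}\label{eq:count}
\frac{12H^2}{\pi^2\,\#\PP^1(\Z/M\Z)}+O(H\log H),
\end{equation}
uniformly in $M$. This number is also
\begin{equation}\label{eq:upper}
O(H^2/M+1).
\end{equation}
Indeed, primitive vectors representing two distinct such points have determinant divisible by $M$, so their directions differ by $\gg M/H^2$.

Remove small discs around the cusps from $\PP^1(\Q_v)$, for each finite $v\in S_0$, and apply Lemma \ref{lem:const} to the compact set that remains. We obtain a modulus $m_0$, composed of primes of $S_0$, with the following property. On all but a proportion $\epsilon/4$ of the classes in $\PP^1(\Z/m_0\Z)$, the spaces $W_v(E^t_s)$ for $v\in S_0$ do not depend on $t$. (At the real place they are zero.) We fix one such class, and choose $t$ uniformly among its points of height at most $H$.

Put $z=H^\delta$. A \emph{pattern} is a tuple $\mathbf c=(c_\ell)$, indexed by the primes $\ell\le z$ outside $S_0$, where $c_\ell$ is either a root of $D$ in $\PP^1(\F_\ell)$ or the symbol $*$. Each $t$ has a pattern $\mathbf c(t)$, with $*$ denoting good reduction. Let $m(\mathbf c)$ be the product of the $\ell$ with $c_\ell\ne *$. Let $\nu$ be the probability measure on patterns for which the $c_\ell$ are independent and each root has probability $1/(\ell+1)$. The next lemma is a form of Kubilius's model.

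\begin{lemma}\label{lem:kub}
We have $\nu(m(\mathbf c)>H^{1/10})=O(\delta)$. The total variation distance between $\nu$ and the law of $\mathbf c(t)$ is $O(\delta)+o(1)$ as $H\to\infty$.
\end{lemma}
\begin{proof}
The $\nu$-mean of $\log m(\mathbf c)$ is $O(\log z)$, which gives the first claim. Suppose that $m=m(\mathbf c)\le H^{1/10}$. To count the $t$ with pattern $\mathbf c$, we sift a class modulo $m_0m$ by the roots of $D$ modulo the remaining primes $\ell\le z$ outside $S_0$. This is a sieve of dimension at most $12$. Apply the fundamental lemma \cite[Lemma 6.3]{IK} with level $H^{1/10}$. By \eqref{eq:count}, the remainder terms sum to $O(H^{6/5})$, while the main term is at least $H^{19/10-o(1)}$. So the probability that $\mathbf c(t)=\mathbf c$ is
\[
\nu(\mathbf c)\bigl(1+O(e^{-1/(10\delta)})+o(1)\bigr),
\]
uniformly in such $\mathbf c$. Together with the first claim, this proves the second.
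\end{proof}

\subsection{Selmer groups attached to patterns}
Once $H$ is fixed, only finitely many sets of twists occur in the argument. Any sequence $X\to\infty$ has a subsequence along which the proportions of $|s|\le X$ in all Boolean combinations of these sets converge. Let $\mu$ be such a limiting probability measure. \emph{All estimates below are uniform in $\mu$.} Sets of density zero are $\mu$-null, and the classes of $s$ at distinct places are $\mu$-independent. Each sign has probability $1/2$, and each unit square class at an odd prime $\ell$ has probability $\ell/(2\ell+2)\in[1/3,1/2]$.

A pattern $\mathbf c$ and a twist $s$ determine a self-dual Selmer structure on $E_s[p]$. At $S_0$ we use the conditions given by our class modulo $m_0$. At the other primes $\ell\le z$ we use those given by $c_\ell$ and Lemma \ref{lem:residue}(i). At primes $\ell>z$ we use the unramified condition. Let $\Sel(\mathbf c,s)$ be the Selmer group. Put $f(\mathbf c,s)=1$ if its dimension is even and positive, and $f(\mathbf c,s)=0$ otherwise. Finally, put
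\[
\Phi(\mathbf c)=\int f(\mathbf c,s)\,d\mu(s),\qquad \theta=\frac1{2(p+1)}.
\]

\begin{lemma}\label{lem:conc}
The $\nu$-mean of $\max(\theta-\Phi,0)$ tends to $0$ as $z\to\infty$.
\end{lemma}
\begin{proof}
Condition on the set $\{\ell_1,\dots,\ell_k\}$ of special primes with $c_\ell\ne*$, and on the coordinates of $\mathbf c$ at all other primes. The sum of the reciprocals of the special primes diverges by Chebotarev's theorem, so $k\to\infty$ in probability. It therefore suffices to bound the conditional mean by $3/\sqrt k$. The roots $c_{\ell_i}$ are now independent and uniform. Write $\EE$ for the mean over all of them, and $\EE_i$ for the mean over $c_{\ell_i}$ alone.

Let $Q_i$ be the set of $s$ that are squares in $\Q_{\ell_i}$, and let $\pi_i=\mu(Q_i)$. Let $\Phi_i^+(\mathbf c)$ and $\Phi_i^-(\mathbf c)$ be the conditional $\mu$-means of $f(\mathbf c,\cdot)$ on $Q_i$ and on its complement. With $\Delta_i=\Phi_i^+-\Phi_i^-$, we have $\Phi=\Phi_i^-+\pi_i\Delta_i$. The $Q_i$ are independent, so Bessel's inequality gives $\sum_i\pi_i(1-\pi_i)\Delta_i^2\le1/4$ for every $\mathbf c$. We can thus fix $i$ with $\EE\Delta_i^2\le 9/(8k)$.

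We claim that $\EE_i\Phi_i^+\ge\theta$. Let $\mathbf c^*$ be obtained from $\mathbf c$ by replacing $c_{\ell_i}$ with $*$. By Theorem \ref{MR}, the parity of $\dim\Sel(\mathbf c^*,s)-\dim\Sel_p(E_s)$ depends only on the classes of $s$ at finitely many finite primes. By Theorem \ref{parity}, \eqref{eq:par} and \eqref{eq:root}, and the independence of the sign of $s$, it follows that $\dim\Sel(\mathbf c^*,s)$ is odd on half of $Q_i$.

For such an $s$, choose a non-zero $x\in\Sel(\mathbf c^*,s)$. As in the proof of Proposition \ref{prop:key}, the group $\Sel(\mathbf c,s)$ has even dimension, and it contains $x$ whenever $x(\Frob_{\ell_i})$ lies on the Tate line of $c_{\ell_i}$. By Lemma \ref{lem:residue}(ii), this holds for a proportion at least $1/(p+1)$ of the roots. This proves the claim.

By Lemma \ref{lem:residue}, $\Phi_i^-$ does not depend on $c_{\ell_i}$. Hence $\Phi_i^-=\EE_i\Phi_i^+-\EE_i\Delta_i\ge\theta-\EE_i|\Delta_i|$, and so
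\[
\Phi\ge\theta-\EE_i|\Delta_i|-|\Delta_i|.
\]
Thus $\EE\max(\theta-\Phi,0)\le2\,\EE|\Delta_i|\le3/\sqrt k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quant}}
Choose $\delta$ so small that the terms $O(\delta)$ in Lemma \ref{lem:kub} are at most $\epsilon/8$, and let $H$ be large. Let $P(t)$ be the set of bad primes $\ell>z$ of $E^t$. These divide $D(t)=O(H^{12})$, so $\#P(t)\le R:=13/\delta$. Let $C_t$ be the set of $s$ for which $E^t_s$ is not split multiplicative at any prime of $P(t)$. Its density is at least $2^{-R}$. By \eqref{eq:root} for $E^t$, the set $\Sigma(t,z)$ has half the density of $C_t$. This argument applies to every $t$ of height at most $H$, and proves (i).

For (ii), it suffices to show that, for $H\ge H_0$ and every limit $\mu$,
\begin{equation}\label{eq:goal}
\mu\bigl(\G_p(E^t)\cap\Sigma(t,z)\bigr)\ge\Bigl(\frac1{p+1}-\frac\epsilon2\Bigr)\mu\bigl(\Sigma(t,z)\bigr)
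\end{equation}
for all but a proportion $\epsilon/2$ of the $t$ in our class modulo $m_0$. Indeed, if (ii) failed for arbitrarily large $X$, a limit $\mu$ along those $X$ would give a contradiction.

For $s\in C_t$, Lemma \ref{lem:residue}(i) gives $\Sel_p(E^t_s)=\Sel(\mathbf c(t),s)$. By Theorem \ref{parity}, \eqref{eq:par} and Lemma \ref{lem:sha}, the left side of \eqref{eq:goal} is therefore at least
\[
I(t)=\int_{C_t}f(\mathbf c(t),s)\,d\mu(s).
\]
Put $\eta=2^{-R}\epsilon/8$, and call $t$ \emph{correlated} if $|I(t)-\mu(C_t)\Phi(\mathbf c(t))|>\eta$. In that case $P(t)$ is non-empty.

Fix a pattern $\mathbf c$. Among the correlated $t$ with this pattern, take a maximal family whose sets $P(t)$ are pairwise disjoint. The corresponding functions $1_{C_t}-\mu(C_t)$ are orthogonal, have norm at most $1$, and have inner product with $f(\mathbf c,\cdot)$ exceeding $\eta$ in absolute value. By Bessel's inequality, the family has at most $\eta^{-2}$ members. So there is a set of at most $R\eta^{-2}$ primes, all exceeding $z$, that meets $P(t)$ for every correlated $t$ with pattern $\mathbf c$. By \eqref{eq:upper}, the probability that $t$ is correlated and $m(\mathbf c(t))\le H^{1/10}$ is
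\[
\ll_{\epsilon}\sum_{m(\mathbf c)\le H^{1/10}}\Bigl(\frac1{m(\mathbf c)\,z}+\frac1{H^2}\Bigr)\ll\frac{(\log z)^{12}}{z}+\frac1H=o(1).
\]

By Lemmas \ref{lem:kub} and \ref{lem:conc}, with probability at least $1-\epsilon/4-o(1)$ the point $t$ is not correlated and $\Phi(\mathbf c(t))\ge\theta-\epsilon/8$. For such $t$,
\[
I(t)\ge\mu(C_t)(\theta-\epsilon/8)-\eta\ge\mu(C_t)(\theta-\epsilon/4).
\]
Since $\mu(C_t)=2\mu(\Sigma(t,z))$, this is \eqref{eq:goal}. \qed

\section{Exploiting automorphisms of the base field}\label{sec:aut}

In this section we prove Theorem \ref{thm:aut}. The point is to take the curves in Proposition \ref{prop:key} to be conjugates of one curve. We return to general $n$, with $E/\Q$, $Y$ and $S_0$ as at the start of Section \ref{sec:local}.

\begin{proposition}\label{prop:sym}
Let $F$ be totally real, let $\ell$ be a special prime, and let $\tau\colon F\to\Q_\ell$ be an embedding. Let $t\in Y(F)$ be such that $E^t$ is admissible and $t\in U(F_v)$ for every $v$ above $S_0$. Suppose that for every line $L$ there is $\sigma\in\Aut(F)$ with $\tau\sigma(t)\in T_L$. Then $\G_n(E^t)$ has positive lower density.

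If $E_{\bar\Q}$ has an endomorphism $\iota$ with $\iota^2\in\{-1,-3\}$ prime to $n$, then $T_L$ may be replaced by $T_L\cup T_{\iota L}$.
\end{proposition}
\begin{proof}
Let $S$ be the set of places above $S_0$, let $\lambda$ be the prime given by $\tau$, and let $\mathcal C$ consist of all classes. Since $E$ is defined over $\Q$ and $S$ is stable under $\Aut(F)$, each conjugate $E^{\sigma(t)}$ is admissible and satisfies \eqref{eq:agree}. By Proposition \ref{prop:key}, the union of the sets $\G_n(E^{\sigma(t)})=\sigma\G_n(E^t)$ has positive lower density. Automorphisms preserve heights, so all of these sets have the same counting function.
\end{proof}

We rule out isogenies by a local argument.

\begin{lemma}\label{lem:noisog}
Let $q\equiv11\pmod{12}$ be prime. Let $E'/\Q_q$ have potentially good reduction and minimal discriminant of valuation $12/e$, where $e\in\{4,6\}$. Then $E'[m]$ is irreducible for every prime $m\nmid eq$. The same holds for all curves sufficiently close to $E'$.
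\end{lemma}
\begin{proof}
A generator of tame inertia acts on $E'[m]\otimes\bar\F_m$ with distinct eigenvalues $\zeta^{\pm1}$, where $\zeta$ has order $e$. Frobenius conjugates this operator to its $q$-th power, which is its inverse. So Frobenius exchanges the two eigenlines, and no line is stable. The hypotheses are open conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aut}]
Complex conjugation acts trivially on the Galois closure of $F$ and by inversion on $\mu_{12}$. By Chebotarev's theorem, there are distinct primes $q_1,q_2\equiv11\pmod{12}$ that split completely in $F$. Let $E$ be
\[
y^2=x^3+q_1q_2x\quad(p=3),\qquad y^2=x^3+q_1q_2\quad(p=5).
\]
It has an endomorphism $\iota$ with $\iota^2=-1$ or $-3$, respectively. This is a non-square modulo $p$, so $\iota$ permutes the lines of $E[p]$ in $(p+1)/2$ pairs.

Choose a special prime $\ell$ that splits completely in $F$, and an embedding $\tau\colon F\to\Q_\ell$. As $\sigma$ runs over $\Aut(F)$, the embeddings $\tau\sigma$ give distinct primes of $F$. We impose three local conditions on $t\in Y(F)$:
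\begin{itemize}
\item for each pair $\{L,\iota L\}$, we require $\tau\sigma(t)\in T_L$, using a different $\sigma$ for each pair;
\item $t\in U(F_v)$ for all $v$ above $S_0$;
\item above $q_1$ and $q_2$, the point $t$ is close enough to $o$ for Lemma \ref{lem:noisog} to apply.
\end{itemize}
These are non-empty open conditions at finitely many places.

For a prime $m\ne p$, the geometric monodromy group of the $m$-torsion of the family is $\SL_2(\F_m)$. By Hilbert's irreducibility theorem with weak approximation \cite[Chapter 3]{Serre}, infinitely many $t\in\PP^1(F)$ satisfy our conditions and have mod $m$ image containing $\SL_2(\F_m)$ for $m\in\{2,3\}\setminus\{p\}$. Such a curve $E^t$ is admissible, and Lemma \ref{lem:noisog} excludes isogenies of all the remaining prime degrees. Proposition \ref{prop:sym} applies to it. Finally, $j$ is non-constant on $Y$, so we obtain infinitely many $j$-invariants.
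\end{proof}

\section{Elements of arbitrary order}\label{sec:alln}

For large $n$, the curve $Y$ has large genus. As in proofs of potential modularity, we find points on it with the following theorem.

\begin{theorem}[Moret-Bailly {\cite[Th\'eor\`eme 1.3]{MB}}]\label{MB}
Let $Z$ be a smooth, geometrically connected variety over a number field $K$. Let $\Omega_v\subset Z(K_v)$ be non-empty open sets, for $v$ in a finite set of places. Then there are a finite extension $K'/K$, in which these places split completely, and a point of $Z(K')$ that lands in $\Omega_v$ under every $K$-embedding $K'\to K_v$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:alln}]
The theorem for a multiple of $n$ implies it for $n$, so we assume that $6\mid n$. Then $N=2n$. The generic curve $y^2=x^3+ax+b$ over $\Q(a,b)$ has mod $N$ image $\GL_2(\Z/N\Z)$. By Hilbert's irreducibility theorem with weak approximation, it has a specialization $E/\Q$ with the same image and with $v_q(a)=1$ and $v_q(b)\ge2$ for $q=11,23$. Lemma \ref{lem:noisog} applies to $E$ at these two primes, with $e=4$.

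Enlarge $S_0$ so that every conjugacy class of $\Gal(\Q(E[N])/\Q)$ is the Frobenius class of an unramified prime in $S_0$. Fix a special prime $\ell$. Choose a multiquadratic field $K$, of degree at least the number of lines in $E[n]$, in which all places of $S_0\cup\{\ell\}$ split completely.

For $v$ above $S_0$, let $\Omega_v\subset U(K_v)$ be an open neighbourhood of $o$, small enough above $11$ and $23$ for Lemma \ref{lem:noisog} to apply. For $v\mid\ell$, let $\Omega_v=T_{L(v)}$, where the lines $L(v)$ are chosen so that every line occurs. By Lemma \ref{lem:tate} and Theorem \ref{MB}, we obtain a field $K'$ and a point $t\in Y(K')$.

Let $F$ be the Galois closure of $K'$ over $\Q$. All places of $S_0\cup\{\ell\}$ split completely in $F$. In particular, $F$ is totally real. Our choice of $S_0$ also forces $F\cap\Q(E[N])=\Q$. So $E^t/F$ has surjective mod $N$ representation. It is therefore admissible and has no $2$-isogeny. By Lemma \ref{lem:noisog}, it has no isogeny of odd prime degree.

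Fix $\tau\colon F\to\Q_\ell$. Every embedding $K\to\Q_\ell$ extends to $F$, and every embedding $F\to\Q_\ell$ has the form $\tau\sigma$ with $\sigma\in\Gal(F/\Q)$. So the points $\tau\sigma(t)$ meet every $T_L$, and Proposition \ref{prop:sym} completes the proof.
\end{proof}

\section{Example}\label{sec:ex}

We finish by proving Theorem \ref{thm:ex}. Let $F$ be $\Q$ or $\Q(\sqrt{10})$, and let $n=N=3$. The curve $E=E^0$ is $y^2=x^3-2x$, with endomorphism $\iota(x,y)=(-x,iy)$. The discriminant of $E^t$ is $-2^9D(t)^3$, where
\[
D(t)=108t^4+36t^2-1.
\]
The non-zero points of $E[3]$ are those with $3x^4-12x^2-4=0$. Substitution shows that
\begin{equation}\label{eq:sec}
(x,y)\longmapsto\Bigl(x-3(x^2-2)t+\frac{12t^2}{x},\ -\frac{y\,D(t)}{1+3xt}\Bigr)
\end{equation}
sends them to $3$-torsion sections of the family. Here $1+3xt$ divides $D(t)$, so both coordinates are polynomials in $t$. This map is Galois equivariant and inverse to specialization at $t=0$, so it is a $3$-congruence. The family is one of those found in \cite{RS}.

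We check \eqref{eq:agree} for integral $t$. Let $S$ be the set of places dividing $6\infty$, and let $\mathcal C$ be the condition that $s$ has even valuation above $3$. Note that $-\mathcal C=\mathcal C$. At real places, all Kummer images vanish. The $x$-coordinate of a point of order $3$ satisfies $(x^2-2)^2=16/3$, and $3$ is not a square in $\Q_2(\sqrt{10})$. So $E[3]$ is irreducible over the completion of $F$ above $2$. Hence the Kummer images vanish there too, and no $E^t$ has a $3$-isogeny over $F$.

Above $3$, the completions of $F$ equal $\Q_3$, and both $E_s$ and $E^t_s$ have good reduction. The Kummer image is then the flat cohomology group of the $3$-torsion group scheme over $\Z_3$. By Raynaud's theorem \cite[\S3.3]{Ray}, an isomorphism between the generic fibres of two such group schemes extends over $\Z_3$, since the ramification index is less than $3-1$. This proves \eqref{eq:agree}.

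Modulo $13$, the polynomial $3x^4-12x^2-4$ has the roots $\pm1$ and $\pm4$, and $x^3-2x$ is a non-zero square at each of them. So $13$ splits completely in $\Q(E[3])$. We label the four lines by these roots; the $\iota$-orbits are $\{\pm1\}$ and $\{\pm4\}$.

The roots of $D$ modulo $13$ are also $\pm1$ and $\pm4$. If $t$ reduces to one of them, then $E^t$ has multiplicative reduction, which is split because its $3$-torsion is rational over $\Q_{13}$. A point of order $3$ with non-singular reduction has $y$-coordinate non-zero modulo $13$. By \eqref{eq:sec}, the Tate line therefore has label $-1/(3t)\equiv4/t\pmod{13}$.

The curves
\[
E^1\colon y^2=x^3+142x+1744,\qquad E^4\colon y^2=x^3+54142x+1769536
\]
thus have Tate lines $4$ and $1$, one in each orbit. Proposition \ref{prop:key}(b) gives Theorem \ref{thm:ex}(i).

Now let $t=4+3\sqrt{10}$. Modulo the prime above $5$, the cubic defining $E^t$ is $x^3+2x+1$, which is irreducible. Its discriminant is negative at the real place where $\sqrt{10}>0$. So its Galois group is $S_3$, and $E^t$ is admissible. At the prime above $13$ where $\sqrt{10}\equiv6$, the number $t$ and its conjugate $\bar t$ reduce to $-4$ and $-1$. The Tate lines of $E^t$ and $E^{\bar t}$ are thus $-1$ and $-4$, again one in each orbit. By Proposition \ref{prop:key}(b), the set $\G_3(E^t)\cup\G_3(E^{\bar t})$ has positive lower density. Conjugation exchanges these two sets and preserves heights, which gives Theorem \ref{thm:ex}(ii). \qed

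\end{document}
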